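\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Binary forms that maximize the distance to the real discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how far a real binary form of degree $d$ with $r$ real zeros can lie from the real discriminant in the Bombieri--Weyl norm.
The distance is bounded by a non-convex criterion for designs with alternating signs on the rational normal curve.
By counting zeros and sign changes for such designs, we prove that the uniform design is optimal for all $r\ge1$ and $d$, uniquely up to rotation.
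This identifies the farthest forms whenever $d<3r$ or $3r^2\ge4(d+1)$.
It also settles a conjecture of Raffalli (2014): the form $(x^2+y^2)^{(d-r)/2}\,\mathrm{Re}(x+iy)^r$ is a farthest one if and only if $d<3r$, $d=r^2$, or $r=0$.
The case $r=d$ is due to Kozhasov, Mourrain and Parusi\'nski (2026).
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a real binary form of degree $d\ge1$ and its Bombieri--Weyl norm,
\[
 F(x,y)=\sum_{i=0}^d a_i x^{d-i}y^i, \qquad
 \Vert F\Vert^2=\sum_{i=0}^d \binom{d}{i}^{-1}a_i^2 .
\]
We identify $F$ with the trigonometric polynomial $f(\theta)=F(\cos\theta,\sin\theta)$.
Let $Z(f)$ be the number of zeros of $f$ in $[0,\pi)$, counted with multiplicity.
This is the number of real linear factors of $F$.
The forms having a multiple real zero make up the {\it real discriminant\/} $\Xi$.
Its complement is divided into chambers according to the value $r=Z(f)$.
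A pair $(r,d)$ occurs exactly when $0\le r\le d$ and $d-r$ is even, and we then call it {\it admissible\/}.

Let $\delta(f)$ be the distance from $f$ to $\Xi$.
The ratio $\Vert f\Vert/\delta(f)$ is the condition number for counting real zeros \citep{Cucker-etal09}.
Our problem is to find the best conditioned form with a given number of zeros, that is, to evaluate the {\it inradius\/}
\begin{equation}
\label{inradius}
 R_{r,d}=\max\biggl\{\frac{\delta(f)}{\Vert f\Vert} \Bigm| f\notin\Xi,\ Z(f)=r\biggr\}.
\end{equation}

\citet{Raffalli14} studied the forms that maximize the distance to the discriminant, with a view to the topology of real hypersurfaces.
For binary forms, his Conjecture 9.4 proposes
\[
 C_{r,d}(x,y)=(x^2+y^2)^{(d-r)/2}\,\mathrm{Re}(x+iy)^r, \quad\mbox{that is,}\quad C_{r,d}(\theta)=\cos r\theta,
\]
as a maximizer in (\ref{inradius}).
\citet{Kozhasov-etal26} restate this as their Conjecture 5.2 and prove it for $r=d$ in their Theorem 5.3, using the harmonic decomposition.
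We know of no later progress.
The form $C_{d,d}$ is the Chebyshev form, which is also extremal for best rank-one approximation \citep{Agrachev-etal20}.

In this paper, we decide the conjectured assertion for every admissible pair.
It holds if and only if $d<3r$, $d=r^2$, or $r=0$ (Theorem \ref{thm:raffalli}).
Moreover, we prove that for $r\ge1$,
\begin{equation}
\label{rho}
 R_{r,d}^2\le\rho_{r,d}:=2^{1-d}\sum_{\substack{m=1,3,5,\ldots\\ mr\le d}}\binom{d}{(d+mr)/2}.
\end{equation}
Equality holds when $d<3r$ or $3r^2\ge4(d+1)$, and the maximizer is then an explicit alternating sum of $r$ powers of linear forms (Theorem \ref{thm:inradius}).
The pairs left over have $r=O(\sqrt d)$.
For them we obtain the inradius up to an absolute constant.

Our setting resembles that of \citet{Kuriki-Wynn19}.
They considered a non-convex design criterion attached to the curve that a normalized regression basis traces on the unit sphere.
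They moved between the Fourier and polynomial bases, let the M\"obius group act on the moments of a design, and optimized over a cross-section of the orbits.
The distance to the discriminant does not appear in their work.
We will see that it is controlled by another non-convex criterion on a curve of the same kind, in which the weights carry alternating signs.
This criterion is invariant only under rotations.
However, its optimizers can be identified by comparing two integers, the number of zeros and the number of sign changes, and both are M\"obius invariant.

The inequality between these integers goes back to Sylvester; see \citet{Reznick13}, and \citet{Polya-Schoenberg58} for the cyclic variation diminishing property of the kernel $\cos^d\theta$.
Comparing an extremal function with a translate of a symmetric one by counting zeros is a classical technique in the theory of splines and widths \citep{Pinkus85}.
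Representations of maximizers as sums of powers already occur in \citet{Raffalli14}.

Section \ref{sec:criterion} passes from the distance to a design criterion.
Section \ref{sec:signed} describes the group action on signed designs and examines the uniform design.
Section \ref{sec:optimal} proves the optimality of the uniform design and deduces the results on the inradius.
Section \ref{sec:summary} lists remaining problems and gives a consequence for hypersurfaces.
Three proofs are deferred to the Appendix.

\section{Distance to the discriminant as a design criterion}
\label{sec:criterion}

\subsection{Distance formula}

Let $\ell_t(x,y)=x\cos t+y\sin t$ and $\psi_t=\ell_t^{\,d}$, so that $\psi_t(\theta)=\cos^d(\theta-t)$.
From the definition of the norm,
\begin{equation}
\label{reproducing}
 \langle f,\psi_t\rangle=f(t), \qquad \Vert\psi_t\Vert=1, \qquad \psi_{t+\pi}=(-1)^d\psi_t .
\end{equation}
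In the terminology of \citet{Kuriki-Wynn19}, $\psi_t$ is the normalized basis vector at the point $\tan t$ of the polynomial regression with covariance matrix $\mathrm{diag}\bigl(\binom di\bigr)$.
By the Vandermonde determinant, any $d+1$ or fewer of the $\psi_t$, with $t$ distinct modulo $\pi$, are linearly independent.

In the Fourier basis,
\[
 \cos^d\theta=\sum_k b_k e^{ik\theta}, \qquad b_k=2^{-d}\binom{d}{(d+k)/2},
\]
where $k$ runs over $-d,-d+2,\ldots,d$.
We put $b_k=0$ for all other $k$.
Since a reproducing kernel determines its inner product,
\begin{equation}
\label{parseval}
 \Vert f\Vert^2=\sum_k\frac{|\widehat f_k|^2}{b_k} \quad\mbox{for}\quad f(\theta)=\sum_k\widehat f_k e^{ik\theta}.
\end{equation}
In particular, the norm is invariant under the rotations $f\mapsto f(\cdot+t)$.

The next formula is known \citep{Cucker-etal09,Raffalli14}.
\begin{prop}
\label{prop:distance}
$\delta(f)^2=\min_t\{f(t)^2+f'(t)^2/d\}$.
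\end{prop}
\begin{proof}
The set $\Xi$ is the union over $t$ of the subspaces $\{f\mid f(t)=f'(t)=0\}$.
By (\ref{reproducing}), each of them is the orthogonal complement of the orthonormal pair $\psi_t$, $d^{-1/2}\partial_t\psi_t$.
\end{proof}

\subsection{Alternation criterion}

Let $(r,d)$ be admissible with $r\ge1$.
A {\it node system\/} is a strictly increasing sequence $\tau=(t_j)_{j\in\Z}$ with $t_{j+r}=t_j+\pi$.
We say that $f$ {\it alternates\/} on $\tau$ if
\[
 (-1)^jf(t_j)\ge1 \quad\mbox{for all $j$}.
\]
Let $\mathcal{A}_r$ be the set of forms of degree $d$ that alternate on some node system.

\begin{lem}
\label{lem:alternate}
If $f\notin\Xi$ and $Z(f)=r$, then $f/\delta(f)\in\mathcal{A}_r$.
\end{lem}
\begin{proof}
Between each two consecutive zeros, choose a point maximizing $|f|$, and do so $\pi$-periodically.
The signs at these points alternate because the zeros are simple.
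At each of them $f'=0$, and hence $|f|\ge\delta(f)$ by Proposition \ref{prop:distance}.
\end{proof}

For a design with nodes $t_j$ and weights $p_j\ge0$, $\sum_j p_j=1$, define
\[
 \mu(\tau,p)=\sum_{j=1}^r(-1)^jp_j\psi_{t_j}, \qquad
 V(\tau)=\min_p\Vert\mu(\tau,p)\Vert .
\]
We refer to $V$ as the {\it alternation criterion\/}.
It is positive by linear independence.
The following duality is of the type introduced by \citet{Elfving52}.

\begin{lem}
\label{lem:dual}
Among the forms alternating on $\tau$, there is a unique one of least norm.
Its norm is $1/V(\tau)$, and it can be written as
\begin{equation}
\label{representation}
 f=\sum_{j=1}^r(-1)^jw_j\psi_{t_j}, \quad w_j\ge0,
\end{equation}
where $f(t_j)=(-1)^j$ whenever $w_j>0$.
\end{lem}
\begin{proof}
Let $\mu=\mu(\tau,p)$ be the point nearest to the origin in the convex hull of the vectors $(-1)^j\psi_{t_j}$.
Then $\langle\mu,(-1)^j\psi_{t_j}\rangle\ge\Vert\mu\Vert^2$, with equality if $p_j>0$.
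Hence $f=\mu/\Vert\mu\Vert^2$ alternates on $\tau$ and has the stated form.
Any $\widetilde f$ alternating on $\tau$ satisfies $\langle\widetilde f,\mu\rangle\ge1$.
By the Cauchy--Schwarz inequality, $\Vert\widetilde f\Vert\ge1/\Vert\mu\Vert$, with equality only for $\widetilde f=f$.
\end{proof}

These two lemmas give $R_{r,d}\le\sup_\tau V(\tau)$.
The inner problem over the weights is convex, so the difficulty lies in the choice of the nodes.

\section{Signed designs for polynomial and Fourier bases}
\label{sec:signed}

\subsection{The M\"obius group action}

A {\it signed design\/} of degree $d$ is a function $c:\R\to\R$ with $c(t+\pi)=(-1)^dc(t)$ whose support is finite modulo $\pi$.
It defines the form
\[
 f_c=\sum_{t\in[0,\pi)}c(t)\psi_t .
\]
Let $S(c)$ be the number of its sign changes per period.
That is, $S(c)$ counts the pairs $s<t$ of consecutive support points with $s\in[0,\pi)$ and $c(s)c(t)<0$.
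In both definitions, $[0,\pi)$ can be replaced by any other period.

Suppose that the support points in one period are $-\pi/2<t_1<\cdots<t_q<\pi/2$.
The tangent transform then gives the polynomial expression
\begin{equation}
\label{polynomial}
 F_c(x,y)=\sum_{j=1}^q v_j(x+z_jy)^d, \qquad z_j=\tan t_j,\quad v_j=c(t_j)\cos^dt_j .
\end{equation}
Up to binomial factors, the coefficients of $F_c$ are the moments $\sum_jv_jz_j^i$, that is, the entries of a Hankel matrix.
The number $S(c)$ is the number of sign changes in the sequence $v_1,\ldots,v_q,(-1)^dv_1$.

Let $A$ be a real $2\times2$ matrix with $\det A>0$.
Then $\ell_t\circ A=\lambda(t)\ell_{\varphi(t)}$, where $\lambda$ is positive and $\pi$-periodic, and $\varphi$ is increasing with $\varphi(t+\pi)=\varphi(t)+\pi$.
In the coordinate $\tan t$, the map $\varphi$ is a M\"obius transformation.
We have
\[
 F_c\circ A=F_{\widetilde c}, \qquad \widetilde c(\varphi(t))=\lambda(t)^dc(t).
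\]
This is the action of \citet[Section 3.2]{Kuriki-Wynn19}, applied to signed weights.
It preserves the order of the nodes and the signs of the weights.
Therefore $Z(f_c)$ and $S(c)$ are constant on each orbit.

\subsection{Sign rule}

The following is Sylvester's rule \citep[see][]{Reznick13}.
We need it with multiplicities and with no bound on the number of nodes, so we include a proof.

\begin{prop}
\label{prop:sign}
If $c$ has at least two support points modulo $\pi$ and $f_c\ne0$, then $Z(f_c)\le S(c)$.
\end{prop}
\begin{proof}
We use induction on $d$, starting from the trivial case $d=0$.
If $S(c)=0$, then $d$ is even and all weights have the same sign.
Since two of the linear forms are independent, $F_c$ is definite and $Z(f_c)=0$.

Suppose that $S(c)\ge1$, and choose a gap of the support across which the sign changes.
Any point of this gap can be sent to $\pi/2$, which is the point at infinity in (\ref{polynomial}).
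Since $F_c$ has finitely many linear factors, we can choose the point so that the new form does not vanish at $(1,0)$.
Thus the orbit contains a representative (\ref{polynomial}) with
\[
 (-1)^dv_1v_q<0, \qquad F_c(1,0)=\sum_jv_j\ne0 .
\]
For this representative, $\partial_xF_c=d\sum_jv_j(x+z_jy)^{d-1}$ is a nonzero form of degree $d-1$.
The sequence $v_1,\ldots,v_q,(-1)^{d-1}v_1$ has $S(c)-1$ sign changes.
The polynomial $F_c(x,1)$ has degree exactly $d$, so it has $Z(f_c)$ real zeros.
Rolle's theorem and the induction hypothesis give
$Z(f_c)-1\le Z(\partial_xF_c)\le S(c)-1$.
\end{proof}

\subsection{The uniform design}

Put $h=\pi/r$.
The uniform design
\[
 \left\{\begin{matrix} jh \\ \frac1r \end{matrix}\right\}_{1\le j\le r}
\]
has the alternating mean
\begin{equation}
\label{U}
 U_{r,d}(\theta)=\frac1r\sum_{j=1}^r(-1)^j\cos^d(\theta-jh)
 =2\sum_{m=1,3,5,\ldots}b_{mr}\cos mr\theta .
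\end{equation}
Indeed, for $k-r$ even, $\frac1r\sum_j(-1)^je^{-ikjh}$ equals $1$ if $k\equiv r \pmod{2r}$, and $0$ otherwise.
By (\ref{rho}) and (\ref{parseval}),
\[
 U_{r,d}(0)=\Vert U_{r,d}\Vert^2=\rho_{r,d}.
\]
The coefficients in (\ref{U}) are nonnegative and $b_r>0$.
Hence $u=U_{r,d}/\rho_{r,d}$ satisfies
\begin{equation}
\label{u}
 u(jh)=(-1)^j, \qquad |u(\theta)|<1\ \ (\theta\notin h\Z), \qquad \Vert u\Vert^2=1/\rho_{r,d}.
\end{equation}
When $d<3r$, only the first term of (\ref{U}) is present, and $u=C_{r,d}$.

\begin{lem}
\label{lem:uniform}
If $d<3r$ or $3r^2\ge4(d+1)$, then $Z(u)=r$ and $\delta(u)=1$.
\end{lem}
The proof is in Appendix \ref{subsec:uniform}.

\section{Optimal design and the inradius}
\label{sec:optimal}

\subsection{Necessary conditions}

\begin{lem}
\label{lem:necessary}
The set $\mathcal{A}_r$ contains a form of least norm.
Let $f$ be such a form, and let $(t_j)$ be any node system on which it alternates.
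Then (\ref{representation}) holds with all $w_j>0$, and
\[
 f(t_j)=(-1)^j, \qquad |f(\theta)|<1 \quad\mbox{if $\theta$ is not a node}.
\]
\end{lem}
\begin{proof}
The set $\mathcal{A}_r$ contains $u$.
Take a minimizing sequence, with node systems indexed so that $t_0\in[0,2\pi]$.
Along a subsequence, the forms and the nodes converge.
Consecutive nodes cannot merge in the limit, because the values there differ by at least $2$.
Hence the limit belongs to $\mathcal{A}_r$.

A minimizer $f$ has the representation (\ref{representation}) by Lemma \ref{lem:dual}, and it has at least $r$ distinct zeros per period.
Suppose that some $w_j$ vanishes.
Since $f\ne0$, we have $r\ge2$.
If only one weight is nonzero, then $f$ has only one distinct zero per period, which is impossible.
If two or more are nonzero, then Proposition \ref{prop:sign} gives $Z(f)\le r-1$, which is also impossible.
Thus all weights are positive, and $f(t_j)=(-1)^j$.

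Finally, suppose that $|f(t)|\ge1$ for some $t\in(t_j,t_{j+1})$.
At one of the nodes $t_j$, $t_{j+1}$, the sign of $f$ is that of $f(t)$.
Replace this node and its translates by $t+\pi\Z$.
Then $f$ alternates on the new node system, so it has a second representation, with a nonzero weight at $t$.
This contradicts the linear independence of the $r+1\le d+1$ vectors $\psi_{t_1},\ldots,\psi_{t_r},\psi_t$.
\end{proof}

\subsection{Comparison over a cross-section}

We now identify the optimal design.
The rotations carry one optimizer to another, so we may restrict ourselves to the cross-section on which a chosen node lies at $0$.
The node will be chosen where a short gap is followed by a long one.

\begin{thm}
\label{thm:design}
Let $(r,d)$ be admissible with $r\ge1$.
Every $f\in\mathcal{A}_r$ satisfies
\[
 \Vert f\Vert^2\ge1/\rho_{r,d},
\]
with equality if and only if $f$ is a rotation of $u$.
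Equivalently, $V(\tau)^2\le\rho_{r,d}$, with equality if and only if the nodes are equally spaced.
\end{thm}

\begin{proof}
Let $f$ be a form of least norm in $\mathcal{A}_r$, with nodes $t_j$.
We first show that all gaps $t_{j+1}-t_j$ equal $h$.
Suppose not.
The gaps form a periodic sequence with mean $h$, so there is an index $i$ with $t_i-t_{i-1}\le h<t_{i+1}-t_i$.
Replacing $f$ by $(-1)^if(\cdot+t_i)$ and reindexing, we may assume that
\begin{equation}
\label{section}
 t_0=0, \qquad t_{-1}\ge-h, \qquad t_1>h .
\end{equation}

By (\ref{U}), (\ref{u}) and Lemma \ref{lem:necessary}, the forms $u$ and $f$ have a common structure.
Each comes from a signed design with $r$ nodes per period.
At each node, its value is $\pm1$ and has the sign of the weight.
Away from its nodes, its modulus is less than $1$.

Put $g=u-f$, and let $c$ be the difference of the two signed designs, so that $g=f_c$.
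Let $T$ be the union of the two node sets.
Call $t\in T$ a {\it contact\/} if it is a node of both forms and $u(t)=f(t)$, and call it {\it regular\/} otherwise.
At a contact, both forms have an extremum, so $g(t)=g'(t)=0$.
At a regular point,
\begin{equation}
\label{regular}
 c(t)g(t)>0 .
\end{equation}
To see this, distinguish three cases.
At a node of $u$ only, $c(t)$ and $g(t)$ both have the sign of $u(t)$.
At a node of $f$ only, both have the sign of $-f(t)$.
At a common node with $f(t)=-u(t)$, both have the sign of $u(t)$.

By (\ref{section}), $h$ is a node of $u$ only.
Since the two forms have equally many nodes per period, some point is a node of $f$ only.
Therefore $g\ne0$, and $c$ has at least two support points modulo $\pi$.
Proposition \ref{prop:sign} gives
\begin{equation}
\label{ZS}
 Z(g)\le S(c).
\end{equation}

We count both sides between consecutive regular points $s<t$.
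Let $\nu$ be the number of contacts in $(s,t)$.
Let $\varepsilon=1$ if $g(s)g(t)<0$, and $\varepsilon=0$ otherwise.
The number of zeros of $g$ in $(s,t)$ is at least $2\nu$ and has the parity of $\varepsilon$, so it is at least $2\nu+\varepsilon$.
By (\ref{regular}), the number of sign changes of $c$ on $[s,t]$ is $\varepsilon$ if $\nu=0$, and it is at most $\nu+1$ in any case.
Hence every such interval contains at least as many zeros as sign changes.
It contains strictly more if
\begin{equation}
\label{strict}
 \nu\ge2 \qquad\mbox{or}\qquad (\nu,\varepsilon)=(1,1).
\end{equation}

Consider the interval containing the contact $0$.
The next point of $T$ is $h$, which is regular with $g(h)=-1-f(h)<0$.
The preceding point of $T$ is $t_{-1}$.
If $t_{-1}=-h$, it is another contact, and $\nu\ge2$.
If $t_{-1}>-h$, it is regular with $g(t_{-1})=u(t_{-1})+1>0$, and $(\nu,\varepsilon)=(1,1)$.
In both cases (\ref{strict}) holds.
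Summing over one period gives $Z(g)>S(c)$, which contradicts (\ref{ZS}).

Thus, after a rotation, $t_j=jh$ for all $j$.
Then $u-f$ lies in the span of the $\psi_{jh}$.
It also vanishes at every $jh$, so it is orthogonal to this span by (\ref{reproducing}).
Hence $f=u$, and the first assertion follows from (\ref{u}).
The second follows from the first and Lemma \ref{lem:dual}.
\end{proof}

\subsection{The farthest forms}

\begin{thm}
\label{thm:inradius}
Let $(r,d)$ be admissible with $r\ge1$.
Then $R_{r,d}^2\le\rho_{r,d}$.
If $d<3r$ or $3r^2\ge4(d+1)$, then $R_{r,d}^2=\rho_{r,d}$, and the maximizers in (\ref{inradius}) are exactly the nonzero multiples of the rotations of $U_{r,d}$.
\end{thm}
\begin{proof}
Let $f\notin\Xi$ with $Z(f)=r$.
By Lemma \ref{lem:alternate} and Theorem \ref{thm:design}, $\delta(f)^2\le\rho_{r,d}\Vert f\Vert^2$, and equality forces $f/\delta(f)$ to be a rotation of $u$.
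In the stated range, $u$ attains equality by Lemma \ref{lem:uniform}.
\end{proof}

The $b_k$ are the probabilities of a simple random walk after $d$ steps.
Hoeffding's inequality therefore gives
\begin{equation}
\label{hoeffding}
 \rho_{r,d}\le\sum_{|k|\ge r}b_k\le2e^{-r^2/(2d)},
\end{equation}
and we obtain a bound for the number of zeros in terms of the condition number.

\begin{cor}
If $f\notin\Xi$ and $\kappa=\Vert f\Vert/\delta(f)$, then $Z(f)\le\sqrt{2d\log(2\kappa^2)}$.
\end{cor}

To decide Raffalli's assertion for the remaining pairs, we use a second, elementary bound.
Like the argument of \citet{Kozhasov-etal26}, it rests on the harmonic decomposition.
Let $\beta_k=b_k(1+k^2/d)$.
Averaging over $t$ in Proposition \ref{prop:distance} and using (\ref{parseval}), we have
\begin{equation}
\label{average}
 \delta(f)^2\le\sum_k\Bigl(1+\frac{k^2}{d}\Bigr)|\widehat f_k|^2\le\Bigl(\max_k\beta_k\Bigr)\Vert f\Vert^2 .
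\end{equation}
For $k\ge0$ with $d-k$ even and $k\le d$,
\begin{equation}
\label{ratio}
 \frac{b_{k+2}}{b_k}=\frac{d-k}{d+k+2},
\end{equation}
and consequently
\begin{equation}
\label{beta}
 \beta_{k+2}-\beta_k=\frac{2b_k(k+1)\{d+1-(k+1)^2\}}{d(d+k+2)} .
\end{equation}

\begin{thm}
\label{thm:raffalli}
Let $(r,d)$ be admissible.
The form $C_{r,d}$ is a maximizer in (\ref{inradius}) if and only if
\[
 d<3r, \qquad d=r^2, \qquad\mbox{or}\qquad r=0 .
\]
In these cases the maximizer is unique up to rotation and scaling.
When $d=r^2$, it is also the maximizer of $\delta(f)/\Vert f\Vert$ among all forms of degree $d$.
\end{thm}
\begin{proof}
The case $d<3r$ is contained in Theorem \ref{thm:inradius}, because then $u=C_{r,d}$.

Let $r=0$.
If $f$ has no zeros, then $\delta(f)\le\min|f|\le|\widehat f_0|\le\sqrt{b_0}\,\Vert f\Vert$.
Equality holds throughout exactly when $f$ is constant.

Let $d=r^2$.
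By (\ref{beta}), $\beta_k$ takes its maximum $2b_r$ only at $k=\pm r$.
Hence (\ref{average}) gives $\delta(f)^2\le2b_r\Vert f\Vert^2$ for every $f$, and equality requires that $f$ contain only the frequencies $\pm r$.
The form $C_{r,d}$ has $\delta=1$ and squared norm $1/(2b_r)$, so it attains equality.

It remains to treat $r\ge1$, $d\ge3r$ and $a:=r^2/d\ne1$.
Now
\[
 f_\epsilon(\theta)=\cos r\theta+\epsilon\cos3r\theta
\]
is a form of degree $d$.
It has $r$ simple zeros per period for small $\epsilon$, and $\Vert f_\epsilon\Vert^2=\Vert f_0\Vert^2+O(\epsilon^2)$.
With $\phi=r\theta$, we have, uniformly in $\phi$,
\[
 f_\epsilon^2+\frac{(f_\epsilon')^2}{d}
 =\cos^2\phi+a\sin^2\phi+2\epsilon(\cos\phi\cos3\phi+3a\sin\phi\sin3\phi)+O(\epsilon^2).
\]
If $a>1$, the term free of $\epsilon$ is minimized only where $\sin\phi=0$, and the coefficient of $\epsilon$ there is $2$.
If $a<1$, it is minimized only where $\cos\phi=0$, and the coefficient is $-6a$.
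Therefore $\delta(f_\epsilon)^2$ equals $1+2\epsilon+o(\epsilon)$ in the first case and $a-6a\epsilon+o(\epsilon)$ in the second.
For small $\epsilon$ of the appropriate sign, $f_\epsilon$ has a larger ratio $\delta/\Vert\cdot\Vert$ than $f_0=C_{r,d}$.
\end{proof}

The order of magnitude of the inradius can be given for every chamber.

\begin{prop}
\label{prop:order}
There are absolute constants $K_1,K_2>0$ such that, for all admissible $(r,d)$,
\[
 K_1\,2^{-d}\binom{d}{(d+r)/2}\le R_{r,d}^2\le K_2\,2^{-d}\binom{d}{(d+r)/2}.
\]
\end{prop}
See Appendix \ref{subsec:order} for the proof.

\subsection{Numerical comparisons}

Table \ref{tab:comparisons} illustrates the results for $d=20$.
All entries are exact.
For $r\ge1$, the squared ratio attained by $C_{r,d}$ is $2b_r\min(1,r^2/d)$.
The upper bound comes from Theorem \ref{thm:inradius} for $r\ge6$, from (\ref{average}) for $r=2,4$, and from Theorem \ref{thm:raffalli} for $r=0$.
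At $r=6$, the maximizer is proportional to $3876\cos6\theta+\cos18\theta$, and it exceeds $C_{6,20}$ only slightly.

\begin{table}[ht]
\begin{center}
\caption{Values of $2^{20}\,\delta(f)^2/\Vert f\Vert^2$ in degree $20$.}
\label{tab:comparisons}
\bigskip
\begin{tabular}{r|rr|l}
\hline
$r$ & $f=C_{r,20}$ & upper bound & maximizer \\
\hline
 0 & 184756 & 184756 & $C_{0,20}$ \\
 2 &  67184 & 226746 & not determined \\
 4 & 201552 & 226746 & not determined \\
 6 & 155040 & 155080 & $U_{6,20}$ \\
 8 &  77520 &  77520 & $C_{8,20}$ \\
10 &  31008 &  31008 & $C_{10,20}$ \\
20 &      2 &      2 & $C_{20,20}$ \\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Summary and remaining problems}
\label{sec:summary}

We bounded the distance to the real discriminant by the alternation criterion, and showed that the uniform design is its only optimizer up to rotation.
This determines exactly when Raffalli's form is the farthest one.
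It also gives the inradius of every chamber with $d<3r$ or $3r^2\ge4(d+1)$.

\subsubsection*{Forms with few zeros}

We have not determined the exact inradius when $r\ge1$, $d\ge3r$, $d\ne r^2$ and $3r^2<4(d+1)$.
There we know that $C_{r,d}$ is not a maximizer, and we have Proposition \ref{prop:order}.
Theorem \ref{thm:design} remains valid in this range, but Lemma \ref{lem:alternate} uses only the critical values of $f$.
For $r$ much smaller than $\sqrt d$, the form $u$ is nearly flat at its zeros, so the slopes must also enter the design.
It would be interesting to find the optimal design when derivatives are observed as well as values.

\subsubsection*{Multivariate extension}

Let $F$ be a form of degree $d$ in $n+1\ge3$ variables, with the Bombieri--Weyl norm.
Its distance to the real discriminant is
\begin{equation}
\label{multi}
 \delta(F)=\min_{|z|=1}\bigl\{F(z)^2+|\nabla_SF(z)|^2/d\bigr\}^{1/2},
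\end{equation}
where $\nabla_S$ is the gradient along the sphere \citep{Raffalli14}.
We say that $F$ has a {\it nest of depth $L$\/} if $L$ components of its zero set in $\R\mathrm{P}^n$ bound closed balls $D_1,\ldots,D_L$, each contained in the interior of the next.
\citet{Diatta-Lerario22} showed that deep nests are rare for random forms.
Theorem \ref{thm:design} gives a deterministic bound that does not depend on $n$.

\begin{prop}
\label{prop:nest}
If $F$ is nonsingular over $\R$ and has a nest of depth $L\ge1$, then
$\delta(F)\le\sqrt2\,e^{-L^2/d}\Vert F\Vert$.
\end{prop}
The proof is in Appendix \ref{subsec:nest}.
Finding the exact inradius of such chambers is left open.

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Lemma \ref{lem:uniform}}
\label{subsec:uniform}

\begin{proof}
Let $a_m=b_{mr}/b_r$ for odd $m\ge1$, and put
\[
 G(\phi)=\sum_ma_m\cos m\phi, \qquad \eta=\sum_{m\ge3}m^2a_m .
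\]
Then $u(\theta)=G(r\theta)/G(0)$.
We claim that
\begin{equation}
\label{condition}
 r(1-\eta)\ge\sqrt d\,(1+\eta).
\end{equation}
If $d<3r$, then $\eta=0$, and by parity $d\le3r-2\le r^2$.

Suppose that $3r^2\ge4(d+1)$.
The ratio (\ref{ratio}) equals $(1-v)/(1+v)$ with $v=(k+1)/(d+1)$, and hence is at most $e^{-2v}$.
Multiplying over $k=r,r+2,\ldots,mr-2$, we obtain
\[
 a_m\le\exp\biggl(-\frac{(m^2-1)r^2}{2(d+1)}\biggr)\le e^{-2(m^2-1)/3}.
\]
Thus $\eta\le9e^{-16/3}+25e^{-16}+\cdots<1/20$.
Since $(21/19)^2<4/3$, (\ref{condition}) follows.

From $|\sin m\phi|\le m|\sin\phi|$ we have
\[
 |G'(\phi)|\ge(1-\eta)|\sin\phi| .
\]
Hence $u$ is strictly monotone between consecutive nodes, with nonzero derivative, and $Z(u)=r$.
For odd $m$, we also have $|\cos m\phi|\le m|\cos\phi|$.
Therefore
\[
 G(0)^2-G(\phi)^2
 =\Bigl(2\sum_ma_m\sin^2\frac{m\phi}2\Bigr)\Bigl(2\sum_ma_m\cos^2\frac{m\phi}2\Bigr)
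 \le(1+\eta)^2\sin^2\phi .
\]
With (\ref{condition}), these two inequalities give $G^2+(r^2/d)(G')^2\ge G(0)^2$.
Equality holds at $\phi=0$, so $\delta(u)=1$ by Proposition \ref{prop:distance}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:order}}
\label{subsec:order}

\begin{proof}
We have to show that $R_{r,d}^2$ is comparable to $b_r$.
If $r=0$, then $R_{0,d}^2=b_0$ by Theorem \ref{thm:raffalli}.
If $3r^2\ge4(d+1)$, then $R_{r,d}^2=\rho_{r,d}$ lies between $2b_r$ and $2(1+\eta)b_r$, with $\eta<1/20$ as above.

Suppose that $r\ge1$ and $3r^2<4(d+1)$.
By Stirling's formula, $b_r$ is comparable to $d^{-1/2}$.
By (\ref{beta}), the maximum of $\beta_k$ is attained at some $k\le\sqrt{d+1}+1$, so it is $O(d^{-1/2})$.
The upper bound now follows from (\ref{average}).

For the lower bound, write $U=U_{r,d}$ and $\rho=\rho_{r,d}$, and consider
\[
 f(\theta)=\int_0^\theta U(t)\,\dd t=2\sum_{m=1,3,\ldots}\frac{b_{mr}}{mr}\sin mr\theta .
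\]
The form $U$ vanishes at the points $(j+\frac12)h$ and nowhere else.
This follows from Proposition \ref{prop:sign} if $r\ge2$, and from $U=\cos^d\theta$ if $r=1$.
Hence $f$ is increasing on $[0,h/2]$.
Moreover, $f$ is odd and $f(h-\theta)=f(\theta)$.
Thus $f$ has $r$ simple zeros per period, and $\delta(f)$ is determined on $[0,h/2]$.

Let $\sigma^2=2\rho^{-1}\sum_m(mr)^2b_{mr}$.
Then $U(\theta)\ge\rho(1-\sigma^2\theta^2/2)$.
Therefore $f'\ge\rho/2$ on $[0,1/\sigma]$, and $f\ge\rho/(2\sigma)$ on $[1/\sigma,h/2]$.
By (\ref{parseval}), $\Vert f\Vert^2=2\sum_mb_{mr}/(mr)^2\le\pi^2b_r/(4r^2)$.
Combining these estimates, we have
\begin{equation}
\label{lower}
 R_{r,d}\ge\frac{r\rho}{\pi\sqrt{b_r}\,\max(\sigma,\sqrt d)} .
\end{equation}

The nonzero $b_k$ decrease with $|k|$, so $r\rho\ge\sum_{|k|\ge r}b_k$.
In the present range of $r$, this sum is bounded below by a positive absolute constant, by the central limit theorem.
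For $m\ge3$, the same monotonicity gives
\[
 r(mr)^2b_{mr}\le9\sum_{(m-2)r<k\le mr}k^2b_k .
\]
Since $\sum_kk^2b_k=d$ and $2b_r\le\rho$, we obtain $\sigma^2\le r^2+9d/(r\rho)=O(d)$.
The right-hand side of (\ref{lower}) is therefore at least a constant times $(db_r)^{-1/2}$, which is comparable to $\sqrt{b_r}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nest}}
\label{subsec:nest}

\begin{proof}
Fix $0<\alpha<\delta(F)$.
By (\ref{multi}), the restriction of $F$ to the sphere has no critical value in $[-\alpha,\alpha]$.
The gradient flow therefore identifies $\{|F|\le\alpha\}$ with the product of the zero set and $[-\alpha,\alpha]$.
In $\R\mathrm{P}^n$, we obtain disjoint collars $W_1,\ldots,W_L$ of $\partial D_1,\ldots,\partial D_L$.
Each collar has an inner and an outer boundary.
On a lift of the collar to the sphere, $F$ equals $\alpha$ on one of these and $-\alpha$ on the other.

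Take the projective line through a point of the inner boundary of $W_1$ and a point of the outer boundary of $W_L$.
Each of the two arcs between these points contains, for every $i$, a subarc that lies in $W_i$ and joins its two boundaries.
Let $f$ be the binary form obtained by restricting $F$ to this line, in orthonormal coordinates.
In one period, $f$ passes from $\pm\alpha$ to $\mp\alpha$ on $2L$ intervals with disjoint interiors.
Keeping one endpoint from each run of equal signs, we find that $f/\alpha\in\mathcal{A}_r$ for some admissible $r\ge2L$.

Restriction to a subspace does not increase the Bombieri--Weyl norm.
By Theorem \ref{thm:design} and (\ref{hoeffding}),
\[
 \alpha^2\le\rho_{r,d}\Vert f\Vert^2\le2e^{-2L^2/d}\Vert F\Vert^2 .
\]
Letting $\alpha\uparrow\delta(F)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Agrachev et~al.(2020)]{Agrachev-etal20}
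Agrachev, A., Kozhasov, K. and Uschmajew, A. (2020).
Chebyshev polynomials and best rank-one approximation ratio.
{\it SIAM J. Matrix Anal. Appl.}, {\bf 41}, 308--331.

\bibitem[Cucker et~al.(2009)]{Cucker-etal09}
Cucker, F., Krick, T., Malajovich, G. and Wschebor, M. (2009).
A numerical algorithm for zero counting. II: Distance to ill-posedness and smoothed analysis.
{\it J. Fixed Point Theory Appl.}, {\bf 6}, 285--294.

\bibitem[Diatta and Lerario(2022)]{Diatta-Lerario22}
Diatta, D.~N. and Lerario, A. (2022).
Low-degree approximation of random polynomials.
{\it Found. Comput. Math.}, {\bf 22}, 77--97.

\bibitem[Elfving(1952)]{Elfving52}
Elfving, G. (1952).
Optimum allocation in linear regression theory.
{\it Ann. Math. Statist.}, {\bf 23}, 255--262.

\bibitem[Kozhasov et~al.(2026)]{Kozhasov-etal26}
Kozhasov, K., Mourrain, B. and Parusi\'nski, A. (2026).
On the distance to discriminants and osculating varieties.
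arXiv:2610.06538.

\bibitem[Kuriki and Wynn(2019)]{Kuriki-Wynn19}
Kuriki, S. and Wynn, H.~P. (2019).
Optimal experimental design that minimizes the width of simultaneous confidence bands.
{\it Electron. J. Stat.}, {\bf 13}, 1099--1134. Preprint posted on arXiv in April 2017.

\bibitem[Pinkus(1985)]{Pinkus85}
Pinkus, A. (1985).
{\it $n$-Widths in Approximation Theory}. Springer, Berlin.

\bibitem[P\'olya and Schoenberg(1958)]{Polya-Schoenberg58}
P\'olya, G. and Schoenberg, I.~J. (1958).
Remarks on de la Vall\'ee Poussin means and convex conformal maps of the circle.
{\it Pacific J. Math.}, {\bf 8}, 295--334.

\bibitem[Raffalli(2014)]{Raffalli14}
Raffalli, C. (2014).
Distance to the discriminant.
arXiv:1404.7253.

\bibitem[Reznick(2013)]{Reznick13}
Reznick, B. (2013).
On the length of binary forms.
In {\it Quadratic and Higher Degree Forms}, Springer, New York, 207--232.

\end{thebibliography}

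\end{document}
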